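\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\skel}{skel}

\title{A many-to-few inequality for moments of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The many-to-few lemma uses $k$ spines to compute the mean of a $k$-fold sum over the particles of a branching process. We show that the same $k$ spines determine the $p$th moment of the sum for every real $p\ge1$, up to constants depending only on $k$ and $p$. For one spine we find the best constants for all $p\ge3$: they are $1$ and $\Gamma(p+1)/2^{p-1}$.
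\end{abstract}

\section{Introduction}

Take a branching random walk, started from $0$, in which every particle has two children and all displacements are independent with a common law. Let $Z$ count the particles of generation $n$ that lie in $[x,\infty)$, and let $(\xi_i)$ be a random walk with the same steps. Then $\E[Z]=2^n\P(\xi_n\ge x)$. Suppose that one line of descent follows the path $\xi$ and ends in $[x,\infty)$. Adding up the expected contributions of the families that branch off it, we find that the conditional mean of $Z$ is
\[S=1+\sum_{i=0}^{n-1}h_i(\xi_i),\qquad\text{where } h_i(y)=2^{n-i-1}\P(y+\xi_{n-i}\ge x).\]
Thus $\E[Z^2]=2^n\E[S;\,\xi_n\ge x]$. The usual way to reach $\E[Z^{10}]$ is to sum over the genealogies of ten dependent walks, and this gives no formula for $\E[Z^{7/2}]$. It will follow from our results that one walk is always enough:
\begin{equation}\label{intro}
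2^n\E[S^{p-1};\,\xi_n\ge x]\ \le\ \E[Z^p]\ \le\ \frac{\Gamma(p+1)}{2^{p-1}}\;2^n\E[S^{p-1};\,\xi_n\ge x]\qquad\text{for all real }p\ge3.
\end{equation}
For $1\le p\le3$, the first two quantities in (\ref{intro}) agree to within a factor of $2$.

A good deal is known about exact formulas. The many-to-few lemma of Harris and Roberts \cite{HR} writes the mean of a $k$-fold sum over particles as an expectation for $k$ distinguished lines of descent, or \emph{spines}. Harris, Horton, Kyprianou and Powell \cite{HHKP} extend it to non-local branching and $k$ different times. Foutel-Rodier and Schertzer \cite{FRS} and Foutel-Rodier \cite{FR} give versions suited to the convergence of genealogies. These formulas reach the $p$th moment of a $k$-fold sum when $p$ is an integer, and use $kp$ spines to do so. Gonzalez, Horton and Kyprianou \cite{GHK} find the large-time behaviour of integer moments under a Perron--Frobenius assumption.

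For real $p$ the standard tool is the spine decomposition of Lyons, Pemantle and Peres \cite{LPP} and Lyons \cite{L}. Hardy and Harris \cite{HH} combine it with Jensen's inequality to bound $p$th moments from above when $1<p\le 2$. Converses are known in particular models, including those of \cite{HH}. For additive martingales of branching random walks and branching L\'evy processes, Alsmeyer and Iksanov \cite{AI} and Iksanov and Mallein \cite{IM} characterise the finiteness of moments through a perpetuity along the spine. For multiplicative cascades, Falconer \cite{F} gives a sufficient condition for $L^p$-convergence without self-similarity, and Han, Qiu and Wang \cite{HQW} obtain two-sided estimates on general trees by passing from order $p$ to order $p/2$, with constants that depend on the law of the weights. On a tree of height one, $k$-fold sums are $U$-statistics, and for these there are two-sided bounds with universal constants; see Gin\'e, Lata\l a and Zinn \cite{GLZ}.

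Our purpose is to prove a two-sided estimate for every $k$ and every real $p\ge1$, with no assumption of homogeneity, ergodicity or integrability. Its case $p=1$ is the many-to-few identity, and its constants do not depend on the branching process. In particular, the use of Jensen's inequality in \cite{HH} never loses more than a factor of $2$. For $k=1$ and $p\ge3$ we obtain the optimal constants, and the extremal example is the critical Galton--Watson process. We do not determine the optimal constants in general when $k\ge2$ or $p<3$.

Section \ref{setup} describes the setting, Section \ref{results} states the results, and Section \ref{examples} gives examples, including those that prove optimality. In Section \ref{maxsec} we establish a maximal inequality for skeletons, from which the main theorem is deduced in Section \ref{proofsec}. Section \ref{onesec} treats the constants for one spine. Section \ref{fracsec} shows that using $\lfloor p\rfloor$ spines instead of one reduces the relative error to $1/\lfloor p\rfloor$.

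\section{Multiple spines and $k$-fold sums}\label{setup}

\subsection{The branching process}
Let $\Omega=\{\emptyset\}\cup\bigcup_{n\ge1}\mathbb N^n$ be the set of Ulam--Harris labels, and write $v\le w$ if $v$ is an ancestor of $w$ (possibly $w$ itself). Each label $v$ carries a random element $\omega_v$, its \emph{seed}. Our only assumption is that the seeds are independent. For $u=(u_1,\dots,u_k)\in\Omega^k$, the \emph{skeleton} of $u$ is
\[\skel(u)=\{v\in\Omega: v\le u_i\text{ for some }i\}.\]
For $I\subset\Omega$ let $\E_I$ denote conditional expectation given $(\omega_v)_{v\in I}$, and put $\E_u=\E_{\skel(u)}$. By independence,
\begin{equation}\label{commute}
\E_I\E_{I'}=\E_{I\cap I'}.
\end{equation}

\begin{defn}
A \emph{$k$-fold sum} is a random variable $V=\sum_{u\in\Omega^k}Y(u)$, where each $Y(u)$ is a non-negative measurable function of the seeds on $\skel(u)$. Its \emph{spine decomposition} is $S(u)=\E_uV$. When $k=1$ we write $Z$ in place of $V$.
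\end{defn}

To fit a branching process into this scheme, call the path, lifetime and offspring configuration of a particle its \emph{life}. Suppose that lives take values in a standard Borel space, and that each is drawn independently from a law determined by the lives of the ancestors. Then the life of $v$ can be realised as a function of those lives and a uniform seed $\omega_v$. Any non-negative function of the ancestral histories of $u_1,\dots,u_k$, set to zero if one of them is never born, is then an admissible $Y(u)$. Branching may be non-local or time-inhomogeneous, and families may be infinite. The $k$ particles may be taken at different times, or when they first hit $k$ given sets, or be integrated over their lifetimes.

\subsection{The spine measure}
Given a $k$-fold sum, define a measure $\M$ on pairs (seeds, $u$) by
\[\M[F]=\E\Big[\sum_{u\in\Omega^k}Y(u)F(u)\Big].\]
We call the lines of descent of $u_1,\dots,u_k$ the spines, and write $S$ for $S(u)$. Under $\M$, given the spines and their seeds, all other seeds keep their original law. The quantity $S$ is a function of the spines alone.

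For the branching Markov processes of \cite{HR}, the many-to-few lemma is an explicit description of $\M$. In the notation of that paper, let $\Q^k_x$ be the $k$-spine measure associated with a single-particle martingale $\zeta$, and put
\[\Lambda_t=\prod_{v\in\skel(t)}\frac{\zeta(X_v,\sigma_v(t))}{\zeta(X_v,\tau_v(t))}\exp\Big(\int_{\sigma_v(t)}^{\tau_v(t)}\alpha_{D(v)}(X_v(s))\,ds\Big).\]
Here $\sigma_v(t)$ and $\tau_v(t)$ are the birth and death times of $v$ capped at $t$, and $D(v)$ is the number of spines through $v$. Also $\alpha_j=(m_j-1)R$, with $R$ the branching rate and $m_j$ the $j$th offspring moment. Suppose that $Y(u)$ and $F(u)$ are determined by time $t$, and that $Y(u)$ vanishes unless every $u_i$ belongs to the set $N(t)$ of living particles and has $\zeta(u_i,t)>0$. Then the lemma says that
\begin{equation}\label{HRlemma}
\M[F]=\Q^k_x[Y\Lambda_tF].
\end{equation}
Our proofs do not use (\ref{HRlemma}); it is a means of evaluating the bounds.

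\section{The many-to-few inequality}\label{results}

Write $p'=p/(p-1)$. For $x>1$ put
\[\kappa_k(x)=2n^{\lceil 2^k\log(2kn)\rceil},\qquad\text{where }n=\lceil x\rceil.\]
All inequalities are understood in $[0,\infty]$.

\begin{thm}[Many-to-few inequality]\label{main}
For every $k\ge1$, every real $p\ge1$ and every $k$-fold sum $V$,
\[c_{k,p}\,\M[S^{p-1}]\ \le\ \E[V^p]\ \le\ C_{k,p}\,\M[S^{p-1}],\]
where
\[(c_{k,p},C_{k,p})=\begin{cases}(1,\,1)&\text{if }p\in\{1,2\},\\ (\kappa_k(p')^{1-p},\,1)&\text{if }1<p<2,\\ (1,\,\kappa_k(p)^p)&\text{if }p>2.\end{cases}\]
\end{thm}

In the setting of (\ref{HRlemma}) this reads
\[c_{k,p}\,\Q^k_x\big[Y\Lambda_tS^{p-1}\big]\le\E\Big[\Big(\sum_{v_1,\dots,v_k\in N(t)}Y(v_1,\dots,v_k)\Big)^p\Big]\le C_{k,p}\,\Q^k_x\big[Y\Lambda_tS^{p-1}\big].\]
At $p=1$ it is the many-to-few lemma, and $c_{k,p}\to1$ as $p\downarrow1$.

In \cite{HR} the terms $Y(u)$ may depend on the whole tree. For $p=1$ this is no more general, since $Y(u)$ can be replaced by $\E_uY(u)$. For $p>1$ it cannot be allowed, since a single term attached to the root could then be an arbitrary non-negative random variable while $S$ was constant.

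For one spine we can say much more. Throughout, $\eta,\eta_1,\eta_2$ denote exponential variables of mean one, independent of each other and of everything else.

\begin{thm}[Many-to-one for all moments]\label{one}
Let $Z$ be a $1$-fold sum.
\begin{itemize}
\item[(i)] If $\phi:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing and concave, then
\[\tfrac12\M[\phi(S)]\le\E[Z\phi(Z)]\le\M[\phi(S)].\]
In particular $\frac12\M[S^{p-1}]\le\E[Z^p]\le\M[S^{p-1}]$ for $1\le p\le2$.
\item[(ii)] For $2\le p\le3$,
\[\M[S^{p-1}]\le\E[Z^p]\le\frac{p(p-1)}{2^{p-1}}\,\M[S^{p-1}].\]
\item[(iii)] If $\phi:[0,\infty)\to[0,\infty)$ is $C^1$ and $\phi'$ is non-negative, non-decreasing and convex, then
\begin{equation}\label{order}
\E\Big[\int_0^Z\phi(t)\,dt\Big]\le\M\big[\phi(\eta S/2)\big].
\end{equation}
For every real $p\ge3$,
\begin{equation}\label{sharp}
\M[S^{p-1}]\le\E[Z^p]\le\frac{\Gamma(p+1)}{2^{p-1}}\,\M[S^{p-1}].
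\end{equation}
\item[(iv)] For each $p\ge3$, both constants in (\ref{sharp}) are best possible. For each $p\in(1,2)\cup(2,3)$, the upper bound in (\ref{sharp}) fails for some $Z$.
\end{itemize}
\end{thm}

The formula for $\E[Z^k]$ in terms of $k$ spines also extends to the orders between $k$ and $k+1$, with an error that disappears as $k$ grows.

\begin{thm}[Many-to-few between two integers]\label{frac}
Let $Z=\sum_vY(v)$ be a $1$-fold sum, let $k\ge2$ and $k\le p\le k+1$, and put
\[W=\E\Big[\sum_{u\in\Omega^k}Y(u_1)\cdots Y(u_k)\,(\E_uZ)^{p-k}\Big].\]
Then $(1-1/k)\,W\le\E[Z^p]\le W$.
\end{thm}

\section{Examples}\label{examples}

\subsection{One spine}

\noindent\textbf{Example: Additive martingales.}
In the setting of (\ref{HRlemma}), with $\xi$ the path of the spine, let
\[Z(t)=\sum_{v\in N(t)}\zeta(X_v,t)e^{-\int_0^t\alpha_1(X_v(s))ds},\qquad w(t)=\zeta(\xi,t)e^{-\int_0^t\alpha_1(\xi_s)ds}.\]
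Then $Y\Lambda_t=1$. If the spine branches at times $\tau_j$ into $A_j$ children, then $S$ equals
\[S(t)=w(t)+\sum_{j:\,\tau_j\le t}(A_j-1)w(\tau_j).\]
Hence, for every $p>1$ and whatever the motion, branching rate and offspring laws,
\[\sup_t\E[Z(t)^p]<\infty\quad\Longleftrightarrow\quad\sup_t\Q^1_x[S(t)^{p-1}]<\infty.\]
Similarly, $\E[Z(t)\log(1+Z(t))]$ is within a factor of $2$ of $\Q^1_x[\log(1+S(t))]$.

\medskip\noindent\textbf{Example: Yule tree.}
Let $Z=|N(t)|$ for binary branching at rate $1$. Then $\M=e^t\Q^1$ and $S=1+\sum_{\tau_j\le t}e^{t-\tau_j}$, where $(\tau_j)$ is a Poisson process of rate $2$. So $\M[S^2]=5e^{3t}-4e^{2t}$, whereas $\E[Z^3]=6e^{3t}-6e^{2t}+e^t$. The ratio $\E[Z^3]/\M[S^2]$ starts at $1$ and tends to $6/5$. The range allowed by (\ref{sharp}) is $[1,3/2]$.

\medskip\noindent\textbf{Example: Exponential moments.}
Suppose that $S\le s$ $\M$-almost everywhere. Taking $\phi(x)=\lambda e^{\lambda x}$ in (\ref{order}) gives
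\[\E[e^{\lambda Z}]\le1+\frac{\lambda\E[Z]}{1-\lambda s/2}\qquad\text{for }0<\lambda<2/s.\]
The hypothesis always holds for the truncated sum $\sum_vY(v)\ind_{\{S(v)\le s\}}$. So this truncation, which is a natural way to control the second moment, also controls exponential moments.

\subsection{Two spines}
Let $V=\sum_{v,w\in N(t)}F(X_v(t),X_w(t))$ with $F\ge0$; for instance, $V$ might count the pairs of particles within distance $1$ of each other. Given two spines, split $N(t)$ into blocks, one for each spine particle and one for each family born off the skeleton. Let $\rho_a$ and $\rho_a^{(2)}$ be the conditional first and second moment measures of the positions in block $a$. The blocks are conditionally independent, so
\[S=\sum_{a\ne b}\int F\,d(\rho_a\otimes\rho_b)+\sum_a\int F\,d\rho_a^{(2)}.\]
By Theorem \ref{main}, this one functional of two spines gives every moment of $V$ of order $p\ge1$, up to constants independent of $t$ and $F$.

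\subsection{Critical trees and the proof of Theorem \ref{one}(iv)}
If $Z=Y(\emptyset)=1$ then $\E[Z^p]=\M[S^{p-1}]=1$. So the lower constant in (\ref{sharp}) is optimal. This also disproves the upper bound for $1<p<2$, since $\Gamma(p+1)2^{1-p}$ is strictly log-convex and equals $1$ at $p=1$ and $p=2$.

Next let each particle have $0$ or $2$ children with equal probability, and let $Z$ be the size of generation $n$. Then $\M$ has mass $\E[Z]=1$. Each of the $n$ siblings of the spine contributes $1$ on average, so $S=n+1$. By the theorems of Kolmogorov and Yaglom (see \cite{LPP}), $n\P(Z>0)\to2$, and given $Z>0$ the variable $Z/n$ converges in law to $\eta/2$. By Fatou's lemma,
\begin{equation}\label{yaglom}
\liminf_{n\to\infty}\frac{\E[Z^p]}{\M[S^{p-1}]}\ge2\,\E[(\eta/2)^p]=\frac{\Gamma(p+1)}{2^{p-1}}.
\end{equation}
So the upper constant in (\ref{sharp}) is optimal. We also see from (\ref{yaglom}) that the upper constant in Theorem \ref{one}(ii) exceeds the best one by a factor of at most $1/\Gamma(p-1)<1.13$.

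Finally let $2<p<3$. In the same tree, let each particle of generation $n$ toss a fair coin. On heads we count the particle itself, and on tails we count its descendants in generation $2n$. Let $Z$ be the total. Then $\E[Z]=1$, and $S$ equals $n+1$ or $2n+1$, each with $\M$-mass $1/2$. Put $\theta=n/2$, so that $\E[Z^2]/\theta=\M[S]/\theta\to3$.

Let $F(x)=x/(1+x)$ and let $f$ be the offspring generating function. From
\[\frac1{1-f(1-y)}=\frac1y+\frac1{2-y}\]
we see that $\theta y_n\to x>0$ implies $\theta(1-f^{\circ n}(1-y_n))\to F(x)$. Using this twice, and then the strict concavity of $F$, we get for $\lambda>0$
\[\theta\,\E[1-e^{-\lambda Z/\theta}]\to F\Big(\frac{\lambda+F(\lambda)}2\Big)>\frac12\Big(\frac\lambda{1+\lambda}+\frac\lambda{1+2\lambda}\Big).\]
For some $b_p>0$ we have $x^p=b_p\int_0^\infty(1-e^{-\lambda x}-\lambda x+\lambda^2x^2/2)\lambda^{-p-1}d\lambda$, and the integrand is non-negative. Apply this with $x=Z/\theta$, together with Fatou's lemma, and then with $x=j\eta$. We obtain
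\[\liminf_{n\to\infty}\theta^{1-p}\E[Z^p]>\frac12\sum_{j=1}^2b_p\int_0^\infty\Big(\frac\lambda{1+j\lambda}-\lambda+j\lambda^2\Big)\frac{d\lambda}{\lambda^{p+1}}=\Gamma(p+1)\frac{1+2^{p-1}}2.\]
The right-hand side equals $\Gamma(p+1)2^{1-p}\lim_n\theta^{1-p}\M[S^{p-1}]$. So the upper bound in (\ref{sharp}) fails for large $n$.\qed

\section{Skeletons and a maximal inequality}\label{maxsec}

\subsection{Finite trees}
Let $\T_n$ be the set of labels of length at most $n$ whose entries are at most $n$, and replace $Y(u)$ by $(Y(u)\wedge n)\ind_{\{u\in\T_n^k\}}$. As $n\to\infty$, the resulting terms, sum and spine decomposition increase to $Y(u)$, $V$ and $S(u)$. By monotone convergence, both sides of every inequality in Section \ref{results} converge to their untruncated values. \emph{From now on we therefore work on a finite tree $\T\subset\Omega$, and all terms $Y(u)$ are bounded.}

Fix $k$. For a bounded random variable $g\ge0$ define
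\[g^*=\max_{u\in\T^k}\E_ug.\]
Skeletons are not nested, so Doob's inequality does not apply to $g^*$ directly. We bring it in by ordering the tree at random.

\subsection{Random depth-first orders}

\begin{lem}\label{restricted}
If $G$ is an $m$-fold sum and $r>1$, then $\|G^*\|_r\le2(r')^N\|G\|_r$, where $N=\lceil2^k\log(2m)\rceil$.
\end{lem}

\begin{proof}
Rank the children of each vertex uniformly at random, independently for different vertices and independently of the seeds. Give $\T$ the resulting lexicographic order, in which ancestors precede their descendants. For $u\in\T^k$ let $P(u)$ be the initial segment that ends at the last of $u_1,\dots,u_k$. It contains $\skel(u)$.

Let $z\notin\skel(u)$. For each strict ancestor $a$ of $z$, let $j_a$ be the number of children of $a$ that belong to $\skel(u)$ but are not ancestors of $z$. No one of these vertices is an ancestor of another, so $\sum_aj_a\le k$. With probability
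\[\prod_a\frac1{1+j_a}\ge\prod_a2^{-j_a}\ge2^{-k},\]
at every $a$ the child leading to $z$ is ranked after these $j_a$ children. In that case $z$ comes after every $u_i$, and so neither $z$ nor any of its descendants lies in $P(u)$.

Now take $N$ independent orders of this kind, with segments $P_1(u),\dots,P_N(u)$, and write $\langle\cdot\rangle$ for the average over the orders. Let $G=\sum_{w\in\T^m}y(w)$, and fix $u$ and $w$. The set $\skel(w)\setminus\skel(u)$ is covered by at most $m$ subtrees whose roots lie outside $\skel(u)$. So with probability at least $1-m(1-2^{-k})^N\ge1/2$,
\[P_1(u)\cap\dots\cap P_N(u)\cap\skel(w)=\skel(u)\cap\skel(w).\]
When this holds, (\ref{commute}) and $y(w)=\E_wy(w)$ give $\E_{P_1(u)}\cdots\E_{P_N(u)}y(w)=\E_uy(w)$. Since $y(w)\ge0$, we may average over the orders and sum over $w$ to obtain
\[\E_uG\le2\big\langle\E_{P_1(u)}\cdots\E_{P_N(u)}G\big\rangle\le2\langle\mathcal D_1\cdots\mathcal D_NG\rangle.\]
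Here $\mathcal D_jg$ is the maximum of $\E_Pg$ over all initial segments $P$ of the $j$th order. The right-hand side does not depend on $u$, and $\|\mathcal D_jg\|_r\le r'\|g\|_r$ by Doob's inequality. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Arbitrary random variables}
Duality removes the dependence on $m$.

\begin{lem}[Maximal inequality for skeletons]\label{maximal}
For every $r>1$ and every bounded $g\ge0$, we have $\|g^*\|_r\le\kappa_k(r')\|g\|_r$.
\end{lem}

\begin{proof}
Let $n=\lceil r'\rceil\ge2$ and $K=\kappa_k(r')$. We first treat the exponent $n'$. Partition the probability space into events $A_u$, $u\in\T^k$, such that $g^*=\E_ug$ on $A_u$. Let $f\ge0$ be bounded with $\|f\|_n\le1$, and put
\[G=\sum_{u\in\T^k}\E_u[f\ind_{A_u}].\]
This is a $k$-fold sum. Expanding the power shows that $G^{n-1}$ is a $k(n-1)$-fold sum. By H\"older's inequality and Lemma \ref{restricted} with exponent $n'$,
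\[\E[G^n]=\sum_u\E\big[f\ind_{A_u}\E_u[G^{n-1}]\big]\le\|(G^{n-1})^*\|_{n'}\le K\|G^{n-1}\|_{n'}=K\|G\|_n^{n-1}.\]
Thus $\|G\|_n\le K$, and $\E[fg^*]=\E[Gg]\le K\|g\|_{n'}$. Taking the supremum over $f$ gives $\|g^*\|_{n'}\le K\|g\|_{n'}$.

Since $r\ge n'$, Jensen's inequality gives $(g^*)^{r/n'}\le(g^{r/n'})^*$. Applying the case just proved to $g^{r/n'}$, we get $\|g^*\|_r\le K^{n'/r}\|g\|_r\le K\|g\|_r$.
\end{proof}

\section{Proof of the many-to-few inequality}\label{proofsec}

One may regard $S$ as a potential and $\M[S^{p-1}]$ as an energy. Theorem \ref{main} then resembles Wolff's inequality \cite{HW}, and the way we use the maximal function is modelled on proofs of its dyadic forms, such as that in \cite{COV}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=V^{p-1}$ and $g_u=\E_ug$. Since $Y(u)$ is determined by the seeds on $\skel(u)$,
\[\E[V^p]=\sum_u\E[Y(u)g]=\M[g_u].\]
By Jensen's inequality, $g_u\le S(u)^{p-1}$ if $1\le p\le2$ and $g_u\ge S(u)^{p-1}$ if $p\ge2$, with equality for $p\in\{1,2\}$. This gives all the bounds whose constant is $1$.

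Let $1<p<2$. Since $S(u)\le V^*$, H\"older's inequality and Lemma \ref{maximal} give
\[\M[S^{p-1}]\le\E[V(V^*)^{p-1}]\le\|V\|_p\|V^*\|_p^{p-1}\le\kappa_k(p')^{p-1}\E[V^p].\]

Now let $p>2$. On $\{Y(u)>0\}$ both $V$ and $S(u)$ are at least $Y(u)$, and $1/S(u)\le\E_u[1/V]$ by Jensen's inequality. Therefore, with $0/0=0$,
\[\M\big[g_u^{p'}/S\big]\le\E\Big[\sum_u\frac{Y(u)}V\,g_u^{p'}\Big]\le\E[(g^*)^{p'}]\le\kappa_k(p)^{p'}\E[V^p],\]
where the last step is Lemma \ref{maximal} with $r=p'$. By H\"older's inequality under $\M$,
\[\E[V^p]=\M[g_u]\le\M[S^{p-1}]^{1/p}\,\M\big[g_u^{p'}/S\big]^{1/p'}\le\kappa_k(p)\,\M[S^{p-1}]^{1/p}\,\E[V^p]^{1/p'}.\]
As $V$ is bounded, this rearranges to $\E[V^p]\le\kappa_k(p)^p\,\M[S^{p-1}]$.
\end{proof}

\section{Many-to-one with the best constant}\label{onesec}

In this section $k=1$. The bounds with constant $1$ in Theorem \ref{one} follow from Jensen's inequality as above, so we prove only the others.

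\subsection{To the left and right of the spine}
We split the population on either side of the spine, a device used in the proof of Yaglom's theorem in \cite{LPP}.

Give each $v\in\T$ an extra child with a constant seed, and move the term $Y(v)$ to that child. This changes neither $Z$ nor the joint law of $(Z,S)$ under $\M$. So we may assume that only leaves contribute to $Z$. Order the leaves lexicographically by $\prec$, and extend $\M$ by an independent uniform variable $U$ on $[0,1]$. When the spine ends at $v$, put
\[A=\sum_{w\prec v}Y(w)+UY(v),\qquad B=Z-A.\]
The intervals over which $A$ ranges, one for each leaf, tile $[0,Z]$. Hence for $f\ge0$,
\begin{equation}\label{uniform}
\M[f(A,B)]=\E\Big[\int_0^Zf(t,Z-t)\,dt\Big].
\end{equation}
In other words, under $\M$ and given $Z$, the variable $A$ is uniform on $[0,Z]$.

Let $\mathcal G$ be generated by the spine, its seeds and $U$. Each subtree hanging off the spine lies wholly on one side of it, so $A$ and $B$ are conditionally independent given $\mathcal G$. Let $L$ and $R$ be their conditional means. Then $L+R=S$.

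\begin{proof}[Proof of Theorem \ref{one}(i)]
Recall that $\E[Z\phi(Z)]=\M[\phi(Z)]$. Any $\phi$ as in the statement has the form $c_0+c_1x+\int(x\wedge a)\rho(da)$, with $c_0,c_1\ge0$ and $\rho$ a measure on $(0,\infty)$. So it suffices to show that $\M[S\wedge a]\le2\M[Z\wedge a]$ for $a>0$. We have
\[S\wedge a\le R\ind_{\{A\le a/2\}}+L\ind_{\{B\le a/2\}}+a\ind_{\{A\vee B>a/2\}},\]
and so, by conditional independence,
\[\M[S\wedge a]\le\M\big[B\ind_{\{A\le a/2\}}+A\ind_{\{B\le a/2\}}+a\ind_{\{A\vee B>a/2\}}\big].\]
Condition on $Z=z$. If $z\ge a$, then each of the first two terms has mean at most $a/2$, and the third is at most $a$. If $z<a$, then the first two terms add up to at most $z$, and the third has mean at most $(2az-a^2)_+/z\le z$. In both cases the total is at most $2(z\wedge a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}(ii)]
Let $r=p-2\in[0,1]$. By (\ref{uniform}), conditional independence and Jensen's inequality,
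\[\frac{2\,\E[Z^p]}{p(p-1)}=\M[A^rB+B^rA]\le\M[L^rR+R^rL].\]
Moreover
\[L^rR+R^rL=(LR)^r(L^{1-r}+R^{1-r})\le(S/2)^{2r}\cdot2(S/2)^{1-r}=2(S/2)^{p-1}.\qedhere\]
\end{proof}

\subsection{Comparison with exponential variables}
We prove (\ref{order}) by induction over the tree. Let $\Cc$ be the class of functions $\phi$ as in Theorem \ref{one}(iii) for which $\phi'$ grows at most linearly. If $\phi\in\Cc$ and $H\ge0$ has finite variance, then $x\mapsto\E\phi(x+H)$ is again in $\Cc$. In this subsection, distinct random variables that appear in one expectation are independent.

\begin{defn}
Let $X\ge0$ be a bounded random variable, and let $\nu$ be a measure on $(0,\infty)$ with bounded support and total mass $\E[X]$. The pair $(X,\nu)$ is \emph{good} if
\begin{align}
\int\frac{\nu(ds)}s&\le1,\label{G1}\\
\E\int_0^X\phi(t)\,dt&\le\int\E\phi(\eta s/2)\,\nu(ds)\qquad\text{for all }\phi\in\Cc.\label{G2}
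\end{align}
\end{defn}

The main task is to show that independent sums preserve goodness. We would like to apply (\ref{G2}) to each summand in turn, but the test function produced by the first application need not lie in $\Cc$. The next lemma repairs this at a small cost, and is the reason for condition (\ref{G1}).

\begin{lem}\label{repair}
Let $m>0$, and let $T>0$ be a bounded random variable with $\E[1/T]\le2/m$. There are random variables $D,H\ge0$ with finite moments such that, for all $\phi\in\Cc$ and $y\ge0$,
\begin{gather}
\E\phi(y+H)=\phi(y)+m\,\E\phi'(y+D),\label{HD}\\
\E\phi'(y+\eta T)\le\E\phi'(y+D)\le\E\phi'\big(y+\eta(T+m/4)\big).\label{sandwich}
\end{gather}
\end{lem}

\begin{proof}
For $x\ge0$ put
\[G_0(x)=\E e^{-x/T},\qquad G_1(x)=G_0(x)\vee(1-x/m),\qquad G_2(x)=\E e^{-x/(T+m/4)}.\]
All three functions are continuous, convex and non-increasing, equal $1$ at $0$, and decay exponentially. The first and third are the tail functions of $\eta T$ and $\eta(T+m/4)$. Define $D$ by $\P(D>x)=G_1(x)$. Since $G_1(x)\ge1-x/m$, the right derivative $G_1'$ is at least $-1/m$ at $0$, and it increases to $0$. So we can define $H$ by $\P(H>x)=-mG_1'(x)$. The identity $\E\phi(y+H)=\phi(y)+\int_0^\infty\phi'(y+x)\P(H>x)\,dx$ is then (\ref{HD}). The first inequality in (\ref{sandwich}) holds because $G_0\le G_1$.

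By Jensen's inequality, $G_0(x)\ge e^{-2x/m}\ge(1-x/m)^2$ on $[0,m]$. Hence
\[\int_0^\infty(G_1-G_0)\le m\int_0^1z(1-z)\,dz=\frac m6<\frac m4=\int_0^\infty(G_2-G_0),\]
and so $\int_0^\infty(G_2-G_1)\ge0$. The convex function $G_2(x)-(1-x/m)$ vanishes at $0$ and is positive at $m$. Since also $G_2\ge G_0$, there is $x_0\in[0,m]$ such that $G_2\le G_1$ on $[0,x_0]$ and $G_2\ge G_1$ on $[x_0,\infty)$. The right derivative $\phi''$ of $\phi'$ is non-negative and non-decreasing, so
\[\int_0^\infty\phi''(y+x)\,(G_2-G_1)(x)\,dx\ge\phi''(y+x_0)\int_0^\infty(G_2-G_1)\ge0.\]
This is the second inequality in (\ref{sandwich}).
\end{proof}

\begin{lem}\label{twoexp}
Let $\phi\in\Cc$ and $f(s,t)=\E\phi'(\eta_1s+\eta_2t)$. For $s,t>0$ and $0\le b\le a$,
\begin{gather}
\E\phi(\eta t)-\E\phi(\eta s)=(t-s)f(s,t),\label{resolvent}\\
2f(s,t+b/2)\le f(s,s+b)+f(t,t+a).\label{amgm}
\end{gather}
\end{lem}

\begin{proof}
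For $s\ne t$, the density of $\eta_1s+\eta_2t$ is $(e^{-x/t}-e^{-x/s})/(t-s)$. Together with $\E\phi(\eta t)=\phi(0)+\int_0^\infty\phi'(x)e^{-x/t}dx$, this gives (\ref{resolvent}).

The function $f$ is symmetric, convex, and non-decreasing in each variable. The numbers $\eta_1s+\eta_2t$ and $\eta_1t+\eta_2s$ lie between $(\eta_1+\eta_2)s$ and $(\eta_1+\eta_2)t$, and the two pairs have the same sum. Convexity of $\phi'$ therefore gives $2f(s,t)\le f(s,s)+f(t,t)$. Thus
\[2f(s,t+b/2)\le f(s,s)+f(t+b/2,t+b/2).\]
The first term on the right is at most $f(s,s+b)$. By convexity and symmetry, the second is at most $f(t,t+b)\le f(t,t+a)$.
\end{proof}

Write $\nu^{+c}$ for the image of $\nu$ under $s\mapsto s+c$.

\begin{lem}\label{sum}
Let $(X_1,\nu_1)$ and $(X_2,\nu_2)$ be good, where $X_1$ and $X_2$ are independent with means $m_1$ and $m_2$. Then $(X_1+X_2,\ \nu_1^{+m_2}+\nu_2^{+m_1})$ is good.
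\end{lem}

\begin{proof}
We may assume that $0<m_2\le m_1$. The function $y\mapsto y/(1+m_2y)$ is concave and increasing, and takes $1/s$ to $1/(s+m_2)$. So Jensen's inequality for $\nu_1/m_1$ and (\ref{G1}) give
\[\int\frac{\nu_1(ds)}{s+m_2}\le\frac{m_1}{m_1+m_2}.\]
Adding the corresponding bound for $\nu_2$ proves (\ref{G1}) for the sum.

Let $T_i$ have the law of $s/2$ under $\nu_i/m_i$. By (\ref{G1}), $\E[1/T_2]\le2/m_2$. Let $D$ and $H$ be given by Lemma \ref{repair} for $T_2$ and $m_2$, and fix $\phi\in\Cc$. Conditionally on $X_1$, apply (\ref{G2}) for $X_2$ to $\phi(X_1+\cdot)$. This gives
\begin{align*}
\E\int_0^{X_1+X_2}\phi&\le\E\int_0^{X_1}\phi+m_2\E\phi(X_1+\eta_2T_2)\\
&=m_2\E\phi(\eta_2T_2)+\E\int_0^{X_1}\big(\phi(t)+m_2\E\phi'(t+\eta_2T_2)\big)\,dt\\
&\le m_2\E\phi(\eta_2T_2)+\E\int_0^{X_1}\E\phi(t+H)\,dt,
\end{align*}
where the last line uses (\ref{HD}) and the first half of (\ref{sandwich}). The new integrand is in $\Cc$, so (\ref{G2}) for $X_1$ bounds the last term by
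\begin{align*}
m_1\E\phi(\eta_1T_1+H)&=m_1\E\phi(\eta_1T_1)+m_1m_2\E\phi'(\eta_1T_1+D)\\
&\le m_1\E\phi(\eta_1T_1)+m_1m_2\E f(T_1,T_2+m_2/4).
\end{align*}
Here we used (\ref{HD}) and the second half of (\ref{sandwich}). Now apply (\ref{amgm}) with $a=m_1/2$ and $b=m_2/2$, and then (\ref{resolvent}):
\begin{align*}
\E\int_0^{X_1+X_2}\phi&\le m_1\E\Big[\phi(\eta T_1)+\frac{m_2}2f\Big(T_1,T_1+\frac{m_2}2\Big)\Big]+m_2\E\Big[\phi(\eta T_2)+\frac{m_1}2f\Big(T_2,T_2+\frac{m_1}2\Big)\Big]\\
&=m_1\E\phi\big(\eta(T_1+m_2/2)\big)+m_2\E\phi\big(\eta(T_2+m_1/2)\big).
\end{align*}
This is (\ref{G2}) for the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}(iii)]
The pair $(0,0)$ is good. So is $(a,a\delta_a)$ for a constant $a>0$. Indeed, (\ref{G1}) is clear. The variable $U=\eta_1/(\eta_1+\eta_2)$ is uniform and independent of $\eta_1+\eta_2$, so $\E[\eta_1/2\mid U]=U$. Jensen's inequality gives $a\,\E\phi(aU)\le a\,\E\phi(a\eta_1/2)$, which is (\ref{G2}).

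Let $\nu=\M(S\in\cdot)$. We show by induction on the height of $\T$ that $(Z,\nu)$ is good. First freeze the seed of the root, so that $Y(\emptyset)$ is a constant $a$. The contributions $Z_1,\dots,Z_d$ of the subtrees rooted at its children (none, if the height is $0$) are then independent $1$-fold sums on trees of smaller height. Let $m_i$, $S_i$ and $\nu_i$ be their means, spine decompositions and associated measures. We have
\[S(\emptyset)=a+\sum_jm_j,\qquad S(v)=S_i(v)+a+\sum_{j\ne i}m_j\quad\text{for $v$ in the $i$th subtree}.\]
So the frozen pair $(Z,\nu)$ is obtained from $(a,a\delta_a),(Z_1,\nu_1),\dots,(Z_d,\nu_d)$ by repeating the operation in Lemma \ref{sum}, and is good. Conditions (\ref{G1}) and (\ref{G2}) survive averaging over the seed of the root, which completes the induction.

This proves (\ref{order}) for $\phi\in\Cc$. For general $\phi$, replace $\phi'$ on $[n,\infty)$ by a tangent line at $n$, and let $n\to\infty$ using monotone convergence. For $p\ge3$ we may take $\phi(x)=px^{p-1}$. Since $p\,\E[\eta^{p-1}]=\Gamma(p+1)$, this gives the upper bound in (\ref{sharp}).
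\end{proof}

\section{Many-to-few between two integers}\label{fracsec}

\begin{proof}[Proof of Theorem \ref{frac}]
Let $r=p-k\in[0,1]$. For a tuple $u$ of any length, write $Y_u=\prod_iY(u_i)$. By Jensen's inequality,
\[\E[Z^p]=\sum_{u\in\T^k}\E\big[Y_u\E_u[Z^r]\big]\le W.\]
For the lower bound, use Jensen's inequality with $k-1$ spines, and then expand one factor $\E_wZ=\sum_v\E_wY(v)$:
\[\E[Z^p]\ge\sum_{w\in\T^{k-1}}\E\big[Y_w(\E_wZ)^{1+r}\big]=\sum_{w\in\T^{k-1}}\sum_{v\in\T}\E\big[Y_wY(v)(\E_wZ)^r\big].\]
Let $u^{(i)}$ denote $u$ with its $i$th entry removed. By symmetry, the last expression equals
\begin{equation}\label{leaveone}
\sum_{u\in\T^k}\E\Big[Y_u\,\frac1k\sum_{i=1}^k(\E_{u^{(i)}}Z)^r\Big].
\end{equation}

Fix $u$. For each $v\in\T$, choose an index $i(v)$ such that $u_{i(v)}$ has the largest number of ancestors in common with $v$. If $i\ne i(v)$ then $\skel(u^{(i)})\cap\skel(v)=\skel(u)\cap\skel(v)$, and so $\E_{u^{(i)}}Y(v)=\E_uY(v)$ by (\ref{commute}). On $\{Y_u>0\}$ put
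\[x_i=\frac1{\E_uZ}\sum_{v:\,i(v)=i}\E_uY(v).\]
Then $x_i\ge0$, $\sum_ix_i=1$ and $\E_{u^{(i)}}Z\ge(1-x_i)\E_uZ$. Since $(1-x_i)^r\ge1-x_i$, the quantity (\ref{leaveone}) is at least $(1-1/k)W$.
\end{proof}

\end{document}
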